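\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{{\rm id}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\FPdim}{{\rm FPdim}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\Ver}{{\rm Ver}}
\newcommand{\Vect}{{\rm Vec}}
\newcommand{\sVec}{{\rm sVec}}
\newcommand{\Img}{{\rm Im}}
\newcommand{\rev}{{\rm rev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
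\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\NB}{\mathfrak{B}}

\numberwithin{equation}{section}

\begin{document}

\title[Braided tensor categories with the Chevalley property]{Finite braided tensor categories with the Chevalley property in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Braided tensor categories, Chevalley property, Verlinde categories, Witt group, Nichols algebras, quasi-Hopf algebras}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>2$. We prove that the core of a finite braided tensor category over $k$ with the Chevalley property is the product, over the Verlinde category $\Ver_p$, of a braided fusion category and the category of comodules over the Nichols algebra of a quadratic object of $\Ver_p$. This is a case of a factorization which holds for every finite braided tensor category over $k$. The factorization also determines the core of any category whose simple objects centralize each other. We deduce that the Witt classes over $\Ver_p$ of categories with the Chevalley property form the direct product of the semisimple Witt group and $(\mathbb{Z}/2\mathbb{Z})^{(p-1)/2}$, and we describe the anisotropic category in each class. Finally, we apply these results to quasitriangular quasi-Hopf algebras.
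\end{abstract}

\maketitle

\section{Introduction}

Finite symmetric tensor categories over an algebraically closed field $k$ of characteristic $p>0$ are now known to come from group schemes. Ostrik \cite{o} constructed a fiber functor to $\Ver_p$ in the semisimple case. For $p>2$, Etingof and Gelaki \cite{eg2} constructed a fiber functor to $\sVec$ for integral categories with the {\em Chevalley property}, which means that tensor products of simple objects are semisimple. Recently Coulembier and Flake \cite{cf} proved that every finite symmetric tensor category fibers over one of the categories $\Ver_{p^n}$ of \cite{beo} (see also \cite{oa}).

In this paper we take up the corresponding problem for {\em braided} categories. One cannot expect a list, since braided fusion categories are not classified. So we ask what a non-semisimple category can contain besides fusion categories and group schemes. The tool for removing the group scheme is the {\em core} of \cite{dgno}. In characteristic $p$ it takes the following form.

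Assume from now on that $p>2$. By a {\em Verlinde category} we mean a tensor subcategory of some $\Ver_{p^n}$, for example $\Vect$, $\sVec$ or $\Ver_p$. Let $\B$ be a finite braided tensor category, $\T\subset\B$ a maximal symmetric subcategory, and $\T'$ its centralizer. By \cite{cf}, there is a symmetric tensor functor $\varphi:\T\to\V$ to a Verlinde category. The core of $\B$ is the de-equivariantization
$$\K:=\T'\bt_\T\V$$
(see \ref{over}). It is a braided category with M\"uger center $\V$.

The other ingredient is an explicit family of examples. A {\em quadratic object} of $\V$ is an object $W$ with a non-degenerate symmetric form $W\ot W\to\one$. Its Nichols algebra $\NB(W)$ is a finite, commutative and cocommutative Hopf algebra in $\V$. The form defines a braiding on the category $\F(W)$ of $\NB(W)$-comodules in $\V$ (see \ref{nichols}). For example, if $\V=\Vect$ and $W=k$, then $\F(W)$ is $\Rep(\alpha_p)$ with a non-degenerate braiding. Our main result is the following.

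\begin{theorem}\label{main}
Let $\B,\T,\varphi,\V,\K$ be as above. Let $\cS\subset\K$ be the tensor subcategory generated by $\V$ and the images of the simple objects of $\T'$. Then the centralizer of $\cS$ in $\K$ is $\F(W)$ for a quadratic object $W$ of $\V$, unique up to isometry, and there is a braided tensor equivalence
$$\K\cong\cS\bt_\V\F(W).$$
Moreover, the following hold:
\begin{enumerate}
\item If $\B$ has the Chevalley property, then $\varphi$ can be chosen with $\V\subset\Ver_p$, and for any such choice $\cS$ is a fusion category.
\item If the simple objects of $\B$ centralize each other, then $\T$ can be chosen to contain them, and for any such choice $\K\cong\F(W)$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} leads to a classification up to Witt equivalence. A {\em category over $\V$} is a finite braided tensor category with M\"uger center $\V$. It is {\em anisotropic} if it contains no simple commutative algebra other than $\one$. The Witt group $\W(\V)$ consists of categories over $\V$ modulo relative Drinfeld centers (see Section \ref{witt}). Let $L_1,\dots,L_{p-1}$ be the simple objects of $\Ver_p$. Those with odd index are quadratic, and for $I\subset\{1,3,\dots,p-2\}$ we set $W_I:=\bigoplus_{i\in I}L_i$.

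\begin{theorem}\label{mainwitt}
The following hold:
\begin{enumerate}
\item The anisotropic categories over $\Ver_p$ with the Chevalley property are exactly
$$\cS\bt_{\Ver_p}\F(W_I),$$
where $\cS$ is an anisotropic fusion category over $\Ver_p$ and $I\subset\{1,3,\dots,p-2\}$. Every category over $\Ver_p$ with the Chevalley property is Witt equivalent to one of these, for a unique pair $(\cS,I)$. The Witt classes of such categories form the subgroup
$$\W_{\rm ss}(\Ver_p)\times(\mathbb{Z}/2\mathbb{Z})^{(p-1)/2}\subset\W(\Ver_p),$$
where $\W_{\rm ss}(\Ver_p)$ is the group of classes of fusion categories.
\item For any Verlinde category $\V$, the classes of the categories over $\V$ whose simple objects lie in $\V$ form an elementary abelian $2$-group. It has a basis consisting of the classes of $\F(L)$, where $L$ runs over the simple quadratic objects of $\V$. For $\V=\Ver_{p^n}$ its rank is $p^{n-1}(p-1)/2$.
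\end{enumerate}
\end{theorem}

For Hopf algebras the answer is simpler. Write $\F_1$ for the category $\F(k)$ over $\Vect$.

\begin{corollary}\label{hopf}
Let $H$ be a finite dimensional quasitriangular quasi-Hopf algebra over $k$ with the Chevalley property. Then the following hold:
\begin{enumerate}
\item The core of $\Rep(H)$ can be formed over $\sVec$. It is the product over $\sVec$ of a fusion category and the category $\F(W)$ of supercomodules over
$$\NB(W)=k[x_1,\dots,x_a]/(x_1^p,\dots,x_a^p)\ot\wedge(\xi_1,\dots,\xi_{2b})$$
for some $a,b\ge0$.
\item If $H$ is factorizable, then $\Rep(H)$ is Witt equivalent to $\cS$ or to $\cS\bt\F_1$ for a non-degenerate braided fusion category $\cS$. The two cases exclude each other.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}
\item The closest earlier result is due to Yadav, Wang and Zhang \cite[Theorem C]{ywz}. They determined the Witt classes of modular categories with a single simple object, which is the case $\V=\Vect$ of Theorem \ref{mainwitt}(2). The idea of producing a symmetric subcategory from an isotropic extension of $\one$ appears in \cite[Lemma 3.13]{ywz}.
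\item In characteristic $0$, the categories in Theorem \ref{main}(2) were classified in \cite{eg1} using a Drinfeld associator, which is not available in characteristic $p$. In \cite{eg2}, the associator of a triangular quasi-Hopf algebra is trivialized degree by degree, using an explicit description of a third cohomology group. We compute no associators. Instead, we obtain the equivalence with $\F(W)$ from a commutative algebra that plays the role of its graph (Theorem \ref{rigid}). The link between such algebras and braided equivalences goes back to \cite{dmno,dno}.
\item Witt groups of non-semisimple categories were studied in \cite{sy,ou}, and relative versions in \cite{dec}. The formal properties in Subsection \ref{formal} are analogs of results of \cite{dmno,dno}. We prove them in the form we need.
\item We use the symmetric case \cite{beo,cf} as an input and do not reprove it.
\end{enumerate}
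\end{remark}

The paper is organized as follows. Section 2 collects facts about centralizers, commutative algebras and Verlinde categories, and defines $\F(W)$. In Section 3 we characterize $\F(W)$ and prove Theorem \ref{main}. In Section 4 we prove Theorem \ref{mainwitt}. Section 5 contains the proof of Corollary \ref{hopf} and the dimensions of the categories $\F(L_i)$.

\begin{remark}
These results fall short of a classification of all finite braided tensor categories in three ways:
\begin{enumerate}
\item Outside the two cases in Theorem \ref{main}, we do not determine the factor $\cS$.
\item We do not classify the extension data which recover $\B$ from its core.
\item We do not treat $p=2$, where Lemma \ref{retract} is false (see \cite{eg3}).
\end{enumerate}
\end{remark}

\section{Preliminaries}

All tensor categories are finite and defined over $k$. Tensor subcategories are full and closed under subquotients. Our general reference is \cite{egno}.

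\subsection{Tensor functors}\label{functors}
Let $F:\C\to\D$ be a tensor functor. Its image $\Img F$ consists of the subquotients of the objects $F(X)$, and $F$ is {\em surjective} if $\Img F=\D$. Let $F^R$ be the right adjoint of $F$, and consider the algebra $A_F:=F^R(\one)$. By \cite[Lemma 6.2.4]{egno},
\begin{equation}\label{dimadj}
\FPdim(F^R(X))=\FPdim(X)\,\frac{\FPdim(\C)}{\FPdim(\Img F)},\qquad X\in\Img F.
\end{equation}
Since $F^RF(X)\cong X\ot A_F$, the functor $F$ is fully faithful if and only if $A_F=\one$. In that case it is an equivalence onto $\Img F$. A proper tensor subcategory has strictly smaller Frobenius--Perron dimension (see \cite[Section 6.3]{egno}).

For a tensor subcategory $\C_1\subset\C$, we write $X\cap\C_1$ for the largest subobject of $X$ lying in $\C_1$. Then $A_{F|\C_1}=A_F\cap\C_1$.

\begin{lemma}\label{chev}
Let $F:\C\to\D$ be surjective. If $\C$ is semisimple, or has the Chevalley property, then the same is true of $\D$.
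\end{lemma}

\begin{proof}
Surjective functors preserve projective objects \cite[Theorem 6.1.16]{egno}. Applying this to $\one$ gives the first claim. If $\C$ has the Chevalley property, its semisimple objects form a fusion subcategory. The image of this subcategory is semisimple and contains all simple objects of $\D$.
\end{proof}

\subsection{Centralizers}
Let $\B$ have braiding $c$. We write $c^2$ for the double braiding and $\B^\rev$ for $\B$ with the reversed braiding. The centralizer of a tensor subcategory $\D$ is denoted by $\D'$, so $\B'$ is the M\"uger center. By \cite[Theorem 4.9]{sh},
\begin{equation}\label{shimizu}
\FPdim(\D)\,\FPdim(\D')=\FPdim(\B)\,\FPdim(\D\cap\B'),\qquad \D''=\D\vee\B'.
\end{equation}
The Drinfeld center $Z(\C)$ has trivial M\"uger center and dimension $\FPdim(\C)^2$.

\begin{lemma}\label{transp}
If $G:\B\to\B_1$ is a braided tensor functor, then $A_G\in\B'$.
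\end{lemma}

\begin{proof}
Let $e:G(A_G)\to\one$ be the counit. The isomorphism $X\ot A_G\to G^RG(X)$ is adjoint to $\id\ot e$. By naturality of the braiding of $\B_1$, we have $(\id\ot e)\circ G(c^2)=\id\ot e$. Hence $c^2=\id$ on $X\ot A_G$.
\end{proof}

\subsection{Commutative algebras}
A commutative algebra $A$ in $\B$ is {\em simple} if it has exactly two ideals. A tensor functor $\B\to\C$ is {\em central} if it is given a lift to a braided functor $\B\to Z(\C)$. We will use the following known facts.

\begin{proposition}\label{alg}
Let $A$ be a simple commutative algebra in $\B$. The following hold:
\begin{enumerate}
\item The category $\B_A$ of $A$-modules is a finite tensor category. The functor $X\mapsto X\ot A$ is surjective and central, and its algebra is $A$.
\item The local modules form a braided tensor subcategory $\B_A^0$. Its reverse is the centralizer in $Z(\B_A)$ of the image of $\B$.
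\item For every central functor $F$ out of $\B$, the algebra $A_F$ is simple commutative, and $\Img F\cong\B_{A_F}$.
\end{enumerate}
\end{proposition}

Indeed, simple algebras are exact by \cite{csz}. So (1) and (2) follow from \cite{sy,sch} (see \cite[Section 3]{dmno} for the semisimple case). Part (3) is \cite[Proposition 6.1]{bn} together with \cite[Lemma 3.5]{dmno}.

The simple commutative algebras in $\B^0_A$ are the simple commutative algebras $\Lambda\supset A$ in $\B$, and $(\B^0_A)^0_\Lambda=\B^0_\Lambda$. If $A\in\B'$, then all modules are local and $(\B_A)'=(\B')_A$.

\subsection{Verlinde categories}
We need the following properties of $\Ver_{p^n}$, $p>2$, from \cite{beo}.
\begin{enumerate}
\item[(V1)] Its tensor subcategories are $\Vect$, $\sVec$, $\Ver_{p^m}^+$ and $\Ver_{p^m}$, $m\le n$. In particular, each of them is determined by its simple objects, and the semisimple ones lie in $\Ver_p$.
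\item[(V2)] Every symmetric tensor functor out of one of these subcategories is fully faithful. Hence they contain no simple commutative algebra other than $\one$.
\item[(V3)] The projective objects of $\Ver_{p^n}$ are images of tilting $SL_2$-modules under a linear symmetric monoidal functor.
\end{enumerate}

\begin{lemma}\label{retract}
Let $\T$ be a symmetric tensor category. The following hold:
\begin{enumerate}
\item If $\V\subset\T$ is a Verlinde category containing all simple objects of $\T$, then there is a symmetric tensor functor $\rho:\T\to\V$ with $\rho|_\V\cong\id$.
\item If $\T$ has the Chevalley property, then it admits a symmetric tensor functor to $\Ver_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem B]{cf}, there is a symmetric tensor functor $\varphi:\T\to\Ver_{p^n}$.

(1) By (V2), $\varphi$ embeds $\V$. The categories $\Img\varphi$ and $\varphi(\V)$ have the same simple objects, so they coincide by (V1). Take $\rho=(\varphi|_\V)^{-1}\circ\varphi$.

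(2) By Lemma \ref{chev}, the semisimple objects of $\Img\varphi$ form a tensor subcategory. By (V1), it equals $\Img\varphi$ and lies in $\Ver_p$.
\end{proof}

\subsection{Categories over a symmetric category}\label{over}
Let $\E$ be any symmetric tensor category. A {\em category over $\E$} is a braided category $\B$ with an identification $\B'=\E$. Equivalences between such categories are required to be braided and to restrict to the identity on $\E$. For $\E\subset\D\subset\B$ we set
$$|\D|:=\FPdim(\D)/\FPdim(\E).$$
Then (\ref{shimizu}) gives $|\D|\,|\D'|=|\B|$ and $\D''=\D$.

Let $\varphi:\E\to\V$ be a symmetric tensor functor, and let $A$ be the algebra of the surjective functor $\E\bt\V\to\V$. We define
$$\B\bt_\E\V:=(\B\bt\V)_A.$$
This is a category over $\V$, and $|\B\bt_\E\V|=|\B|$ by (\ref{dimadj}).

Similarly, let $\B_1,\B_2$ be categories over $\E$, and let $A_\E$ be the algebra of $\ot:\E\bt\E\to\E$. We define
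$$\B_1\bt_\E\B_2:=(\B_1\bt\B_2)_{A_\E}.$$
This is a category over $\E$ which contains $\B_1$ and $\B_2$, and $|\B_1\bt_\E\B_2|=|\B_1|\,|\B_2|$.

\begin{lemma}\label{factor}
Let $\B$ be a category over $\E$, and let $\D\subset\B$ satisfy $\D\cap\D'=\E$. Then $\D$ and $\D'$ are categories over $\E$, and $\B\cong\D\bt_\E\D'$.
\end{lemma}

\begin{proof}
The first claim follows from $\D''=\D$. By Lemma \ref{transp}, the algebra of the braided functor $\ot:\D\bt\D'\to\B$ lies in $\E\bt\E$, so it equals $A_\E$. Thus the image of this functor is $\D\bt_\E\D'$, which has the same dimension as $\B$.
\end{proof}

\begin{lemma}\label{ff}
If $\B$ is a category over a Verlinde category, then every braided tensor functor out of $\B$ is fully faithful.
\end{lemma}

\begin{proof}
Follows from Lemma \ref{transp} and (V2).
\end{proof}

\begin{lemma}\label{graph}
Let $F:\B_1\bt_\E\B_2^\rev\to\C$ be a central functor whose restriction to $\B_1$ is an equivalence. Then $G:=(F|_{\B_1})^{-1}\circ F|_{\B_2}:\B_2\to\B_1$ is braided and restricts to the identity on $\E$.
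\end{lemma}

\begin{proof}
Identify $\C$ with $\B_1$ by means of $F$, and let $\sigma_{X,-}$ be the half-braiding of $F(X)$. For $Y\in\B_1$, the half-braiding $\sigma_{Y,-}$ is the braiding $c_{Y,-}$ of $\B_1$. Every $X\in\B_2$ centralizes $Y$, so $\sigma_{X,Y}=\sigma_{Y,G(X)}^{-1}=c_{Y,G(X)}^{-1}$. Taking $Y$ in $G(\B_2)$ shows that $G:\B_2^\rev\to\B_1^\rev$ is braided. The last claim holds because $\E$ is a common subcategory of the two factors.
\end{proof}

\subsection{Nichols algebras and the categories $\F(W)$}\label{nichols}
Let $\V$ be a Verlinde category and $W\in\V$. The Nichols algebra $\NB(W)$ is the quotient of the tensor algebra of $W$ by the kernels of the symmetrizers $\sum_{s\in S_m}s$ acting on $W^{\ot m}$. It is a commutative and cocommutative graded Hopf algebra, functorial in $W$, and its object of primitives is $W$. Every connected graded Hopf algebra generated by its degree $1$ part $W$ maps onto $\NB(W)$. Also,
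$$\NB(W^*)\cong\NB(W)^*,\qquad\NB(W_1\oplus W_2)\cong\NB(W_1)\ot\NB(W_2).$$

\begin{lemma}
The algebra $\NB(W)$ has finite length.
\end{lemma}

\begin{proof}
By (V3), $W$ is a quotient of the image of a tilting module, of dimension $d$, say. The symmetrizer vanishes on $(k^d)^{\ot m}$ for $m>d(p-1)$, since the stabilizer in $S_m$ of any monomial has order divisible by $p$. Hence it vanishes on $W^{\ot m}$.
\end{proof}

Now let $(W,b)$ be a quadratic object. The isomorphism $W\to W^*$ given by $b$ induces a non-degenerate Hopf pairing $\langle\,,\rangle_b$ on $\NB(W)$. We define $\F(W)$ to be the category of $\NB(W)$-comodules in $\V$, with the braiding given by the coquasitriangular structure $\langle\,,\rangle_{b/2}$. Its double braiding is given by the convolution square of this pairing, which is $\langle\,,\rangle_b$.

Identify $\V$ with the subcategory of trivial comodules. It contains all simple objects, since $\NB(W)$ is connected. If a comodule centralizes the regular comodule, then its coaction is trivial, since $\langle\,,\rangle_b$ is non-degenerate. So $\F(W)$ is a category over $\V$. Applying (\ref{dimadj}) to the forgetful functor gives
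\begin{equation}\label{dimF}
|\F(W)|=\FPdim(\NB(W)).
\end{equation}

\section{The proof of Theorem \ref{main}}

The proof has four steps. We first attach to a braided category an object with a symmetric form, which records the double braiding of extensions of $\one$. Next we bound from below the size of the symmetric subcategory defined by an isotropic subobject. This bound allows us to recognize $\F(W)$. Finally, we check that the recognition theorem applies to the centralizer of $\cS$.

\subsection{The object $N(\B)$}
Let $\B$ be a braided category and $\E\subset\B'$ a tensor subcategory. The functor $r:\B\to\E$, $r(Y)=Y\cap\E$, is right adjoint to the inclusion. We set
$$N=N(\B):=R^1r(\one)\in\E.$$
For $X\in\E$, the functor $X\ot-$ is exact, preserves injectives and commutes with $r$. Hence
\begin{equation}\label{R1}
R^1r(X)\cong X\ot N.
\end{equation}

An extension $0\to\one\to Y\to X\to0$ in $\B$ with $X\in\E$ has a connecting map $\delta_Y:X\to N$, which vanishes if and only if $Y\in\E$. If $P$ is projective in $\E$, then $\Hom_\B(P,-)=\Hom_\E(P,r(-))$ and $\Hom_\E(P,-)$ is exact. So $Y\mapsto\delta_Y$ gives an isomorphism
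\begin{equation}\label{ext}
\Ext^1_\B(P,\one)\cong\Hom_\E(P,N).
\end{equation}

Let $Y_1,Y_2$ be extensions of $X_1,X_2\in\E$ by $\one$. Since $\E$ is transparent, the endomorphism $c^2-\id$ of $Y_1\ot Y_2$ kills $\one\ot Y_2$ and $Y_1\ot\one$. For the same reason its image dies in $X_1\ot Y_2$ and in $Y_1\ot X_2$, hence lies in $\one\ot\one$. Thus $c^2-\id$ is induced by a morphism $t(Y_1,Y_2):X_1\ot X_2\to\one$.

\begin{lemma}\label{form}
There is a unique morphism $t:N\ot N\to\one$ such that
$$t(Y_1,Y_2)=t\circ(\delta_{Y_1}\ot\delta_{Y_2})$$
for all $Y_1,Y_2$. It is symmetric.
\end{lemma}

\begin{proof}
By (\ref{ext}), there is an extension $Y$ of a projective $P\in\E$ such that $\delta_Y$ is an epimorphism. The preimage of $\ker\delta_Y$ in $Y$ lies in $\E$, so it is transparent. Therefore $t(Y,Y)$ descends to a form $t$ on $N$. It is symmetric because $c^2$ commutes with $c$ on $Y\ot Y$.

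To check the formula, we may pull $Y_i$ back along an epimorphism and assume that $X_i$ is projective in $\E$. Then $\delta_{Y_i}$ lifts to a map $X_i\to P$. By (\ref{ext}), $Y_i$ is the pullback of $Y$ along this map, and the formula follows by naturality. Uniqueness is clear.
\end{proof}

We always regard $N(\B)$ as equipped with $t$. Note that $N(\B^\rev)=(N(\B),-t)$. We call an object with a symmetric form {\em anisotropic} if it has no nonzero isotropic subobject.

\begin{lemma}\label{props}
Let $\D,\D_1,\D_2$ be tensor subcategories of $\B$ containing $\E$. The following hold:
\begin{enumerate}
\item If all simple objects of $\B$ lie in $\E$ and $N(\B)=0$, then $\B=\E$.
\item $N(\D)$ is a subobject of $N(\B)$, with the restricted form, and $N(\D_1\cap\D_2)=N(\D_1)\cap N(\D_2)$.
\item If $\D_1$ and $\D_2$ centralize each other, then $N(\D_1)\perp N(\D_2)$.
\item For every isotropic subobject $X\subset N(\B)$, there is a symmetric subcategory $\D\supset\E$ with $X\subset N(\D)$.
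\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (\ref{R1}), $\E$ is closed under extensions.

(2) The group $\Ext^1_\D(P,\one)$ is the subgroup of $\Ext^1_\B(P,\one)$ consisting of the extensions that lie in $\D$. Now use (\ref{ext}).

(3) Follows from Lemma \ref{form}.

(4) By (\ref{ext}), there is an extension $Y$ such that $\delta_Y$ has image $X$. By Lemma \ref{form}, $Y$ centralizes itself. Let $\D$ be generated by $\E$ and $Y$.
\end{proof}

\begin{lemma}\label{base}
Let $\B,\B_1,\B_2$ be categories over $\E$, and let $\varphi:\E\to\V$ be a symmetric tensor functor. Then there are isometries
$$N(\B\bt_\E\V)\cong\varphi(N(\B)),\qquad N(\B_1\bt_\E\B_2)\cong N(\B_1)\oplus N(\B_2),$$
where the direct sum is orthogonal.
\end{lemma}

\begin{proof}
Consider first Deligne products, with $N$ taken relative to $\E\bt\V$ and $\E\bt\E$ respectively. By (\ref{ext}) and the K\"unneth formula,
$$N(\B\bt\V)=N(\B)\bt\one,\qquad N(\B_1\bt\B_2)=(N(\B_1)\bt\one)\oplus(\one\bt N(\B_2)).$$
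The last sum is orthogonal by Lemma \ref{props}(3).

It remains to show that $N$ commutes with passing to modules over a simple commutative algebra $A$ in the symmetric base. The functor $X\mapsto X\ot A$ is exact and commutes with $r$. It preserves injectives, since it is surjective and injectives coincide with projectives. So it commutes with $R^1r$ and with connecting maps. Being braided, it also preserves the form.
\end{proof}

\begin{example}\label{prim}
Let $\B$ be the category of comodules over a finite Hopf algebra $O$ in $\V$, and let $\E=\V$. An extension of a projective $P\in\V$ by $\one$ splits in $\V$, and its coaction is given by a map from $P$ to the primitives of $O$. So $N(\B)$ is the object of primitives of $O$. In particular, $N(\F(W))=W$. Taking $Y=\one\oplus W\subset\NB(W)$ in Lemma \ref{form}, we see that $t=b$.
\end{example}

\subsection{Symmetric subcategories}
For the rest of this section, $\V$ is a Verlinde category.

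\begin{proposition}\label{lower}
Let $\T\supset\V$ be a symmetric tensor category whose simple objects lie in $\V$, and let $X\subset N(\T)$. Then $\T$ contains a simple commutative algebra $A$ with
$$\FPdim(A)\ge\FPdim(\NB(X)).$$
\end{proposition}

\begin{proof}
Let $\rho:\T\to\V$ be the functor from Lemma \ref{retract}(1), and set $A:=A_\rho$. Since $\rho$ has a section, Tannakian reconstruction \cite[Theorem 8.17]{de} identifies $\T$ with the category of comodules over a commutative Hopf algebra $O$ in $\V$. Under this identification $\rho$ is the forgetful functor and $\rho(A)=O$.

By Example \ref{prim}, $X$ is a primitive subobject of $O$. Filter the Hopf subalgebra generated by $X$ by the powers of $\one\oplus X$. The associated graded Hopf algebra is generated by its degree $1$ part $X$, so it maps onto $\NB(X)$.
\end{proof}

\subsection{Recognizing $\F(W)$}

\begin{theorem}\label{rigid}
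Let $\U$ be a category over $\V$ whose simple objects lie in $\V$. Assume that the form on $W:=N(\U)$ is non-degenerate. Then $\U\cong\F(W)$.
\end{theorem}

\begin{proof}
Set $\F:=\F(W)$ and $\Z:=\U\bt_\V\F^\rev$. All simple objects of $\Z$ lie in $\V$. By Lemma \ref{base} and Example \ref{prim}, $N(\Z)=W\oplus W$ with the form $t\oplus(-t)$. The diagonal $\Delta\cong W$ satisfies $\Delta^\perp=\Delta$, since $t$ is non-degenerate.

By Lemma \ref{props}(4), there is a symmetric subcategory $\V\subset\T\subset\Z$ with $\Delta\subset N(\T)$. By Lemma \ref{props}(3), $N(\T)$ is isotropic, so $N(\T)=\Delta$. Hence
$$N(\T\cap\U)=\Delta\cap(W\oplus0)=0,$$
and $\T\cap\U=\V$ by Lemma \ref{props}(1).

By Proposition \ref{lower} and (\ref{dimF}), there is a simple commutative algebra $A\in\T$ with $\FPdim(A)\ge|\F|$. It is also simple in $\Z$. Consider the central functor $F:\Z\to\Z_A$. We have $A\cap\U=A\cap\V$, and this equals $\one$ by Proposition \ref{alg}(3) and (V2). So $F|_\U$ is fully faithful. On the other hand,
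$$\FPdim(\Z_A)=\frac{\FPdim(\U)\,|\F|}{\FPdim(A)}\le\FPdim(\U).$$
Therefore $F|_\U$ is an equivalence.

Lemma \ref{graph} now gives a braided functor $\F\to\U$ which is the identity on $\V$. By Lemma \ref{ff}, it is an equivalence onto a subcategory $\D\subset\U$. The objects $N(\D)\subset N(\U)$ have the same length, so they are equal. By Lemma \ref{props}(3), $N(\D')$ is then orthogonal to $N(\U)$, hence zero. So $\D'=\V$ by Lemma \ref{props}(1), and $\D=\D''=\U$.
\end{proof}

\begin{corollary}\label{additive}
We have $\F(W_1)\bt_\V\F(W_2)\cong\F(W_1\oplus W_2)$ and $\F(W)^\rev\cong\F(W)$.
\end{corollary}

\begin{proof}
Follows from Theorem \ref{rigid} and Lemma \ref{base}, since multiplication by $\sqrt{-1}$ is an isometry from $(W,b)$ to $(W,-b)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
The subcategory $\T\vee\B'$ is symmetric, so it equals $\T$ by maximality. By (\ref{shimizu}), $\T''=\T$. Thus $\T'$ is a category over $\T$, and $\K$ is a category over $\V$.

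Let $\cS_0\subset\T'$ be generated by $\T$ and the simple objects of $\T'$, and let $\U_0$ be its centralizer in $\T'$. The M\"uger center of $\cS_0$ is symmetric and contains $\T$, so it equals $\T$. By Lemma \ref{factor}, $\cS_0$ and $\U_0$ are categories over $\T$, and $|\cS_0|\,|\U_0|=|\T'|$. Every simple object of $\U_0$ lies in $\cS_0\cap\U_0=\T$.

Consider $N_0:=N(\U_0)\in\T$. By Lemma \ref{props}(4), a nonzero isotropic subobject of $N_0$ would give a symmetric subcategory strictly containing $\T$. Hence $N_0$ is anisotropic. The kernel of the map $N_0\to N_0^*$ is isotropic, so this map is injective. Comparing lengths, we see that the form on $N_0$ is non-degenerate.

The subcategories $\cS=\cS_0\bt_\T\V$ and $\U:=\U_0\bt_\T\V$ of $\K$ are categories over $\V$. They centralize each other, and $|\cS|\,|\U|=|\K|$. So $\U=\cS'$, and $\K\cong\cS\bt_\V\U$ by Lemma \ref{factor}.

The simple objects of $\U$ are subquotients of images of simple objects of $\U_0\bt\V$, hence lie in $\V$. By Lemma \ref{base}, $W:=N(\U)=\varphi(N_0)$, so its form is non-degenerate. Theorem \ref{rigid} gives $\U\cong\F(W)$. By Example \ref{prim}, $W$ is determined by $\U$ up to isometry.

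Suppose $\B$ has the Chevalley property. Then so does $\T$, and we can take $\V\subset\Ver_p$ by Lemma \ref{retract}(2). Let $\D$ be the fusion category of semisimple objects of $\T'$. Then $\cS$ is the image of $\D\bt\V$, so it is semisimple by Lemma \ref{chev}. This proves (1).

Finally, if the simple objects of $\B$ centralize each other, they generate a symmetric subcategory. If $\T$ contains it, then $\cS_0=\T$ and $\cS=\V$. This proves (2). \qed

\section{Witt classes}\label{witt}

In this section $\V$ is a Verlinde category.

\subsection{The Witt group over $\V$}\label{formal}

\begin{lemma}\label{cond}
Let $\B,\B_1$ be categories over $\V$, and let $A\in\B$ be a simple commutative algebra. The following hold:
\begin{enumerate}
\item $\B_A^0$ is a category over $\V$, and $|\B_A^0|=|\B|/\FPdim(A)^2$. In particular, $\FPdim(A)^2\le|\B|$.
\item $(\B\bt_\V\B_1)^0_A\cong\B_A^0\bt_\V\B_1$.
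\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{ff}, $\B$ embeds into $Z(\B_A)$. Its centralizer is $(\B^0_A)^\rev$ by Proposition \ref{alg}(2). Now apply (\ref{dimadj}) and (\ref{shimizu}).

(2) Both $\B_A^0$ and $\B_1$ map to the left hand side by braided functors, which are fully faithful by Lemma \ref{ff}. Their images centralize each other. By (1) and a dimension count, each image is the centralizer of the other, so Lemma \ref{factor} applies.
\end{proof}

We call $A$ {\em Lagrangian} if $\FPdim(A)^2=|\B|$, that is, if $\B_A^0=\V$. We call $\B$ {\em split} if it contains a Lagrangian algebra.

Equivalently, $\B$ is split if it is the centralizer of $\V$ in some $Z(\C)$. Indeed, if $A$ is Lagrangian, we can take $\C=\B_A$. Conversely, if $\B$ is such a centralizer, then the algebra of the forgetful functor $\B\to\C$ has dimension at least $\FPdim(\B)/\FPdim(\C)=|\B|^{1/2}$.

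In particular, $\B\bt_\V\B^\rev$ is split, since by Lemma \ref{factor} it is the centralizer of $\V$ in $Z(\B)$.

\begin{lemma}\label{split}
The category $\B$ is split if and only if $\B_A^0$ is split.
\end{lemma}

\begin{proof}
By (\ref{dimadj}) and Lemma \ref{cond}(1), the Lagrangian algebras of $\B_A^0$ are the Lagrangian algebras of $\B$ containing $A$. So it suffices to show that if $\B$ has a Lagrangian algebra $\Lambda_0$, then it has one containing $A$.

Let $F_0:\B\to\C_0:=\B_{\Lambda_0}$ be the free module functor, and let $Q$ be a simple quotient algebra of $F_0(A)$. By \cite{csz}, $Q$ is exact. So the category $\C_1$ of $Q$-bimodules in $\C_0$ is a tensor category with $\FPdim(\C_1)=\FPdim(\C_0)$. Moreover, $Z\mapsto Z\ot Q$ gives a braided equivalence $Z(\C_0)\cong Z(\C_1)$ (see \cite{sch} and \cite[Section 7.16]{egno}). We obtain a central functor $F_1:\B\to\C_1$, given by $F_1(X)=F_0(X)\ot Q$.

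Since $A$ is commutative, the multiplication $F_0(A)\ot Q\to Q$ is a map of $Q$-bimodules. It is an algebra homomorphism $F_1(A)\to\one$. By adjunction we get an algebra homomorphism $A\to A_{F_1}$, which is injective because $A$ is simple. Finally, by (\ref{dimadj}),
$$\FPdim(A_{F_1})\ge\FPdim(\B)/\FPdim(\C_1)=\FPdim(\Lambda_0),$$
so $A_{F_1}$ is Lagrangian.
\end{proof}

Let $\Z$ be split. By Lemmas \ref{cond}(2) and \ref{split}, $\B\bt_\V\Z$ is split if and only if $\B$ is. In particular, split categories form a submonoid of the monoid of categories over $\V$. The quotient by this submonoid is the {\em Witt group} $\W(\V)$. We have $[\B]^{-1}=[\B^\rev]$, and $[\B]=1$ if and only if $\B$ is split. The same two lemmas show that $\B\bt_\V(\B_A^0)^\rev$ is split, so
$$[\B_A^0]=[\B].$$

\begin{proposition}\label{unique}
Every class $[\B]\in\W(\V)$ contains a unique anisotropic category, up to equivalence. It has the form $\B_A^0$.
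\end{proposition}

\begin{proof}
By Lemma \ref{cond}(1), the simple commutative algebras of $\B$ have bounded length. If $A$ has maximal length, then $\B^0_A$ is anisotropic.

Let $\B_1,\B_2$ be anisotropic and Witt equivalent. Then there is a central functor $F:\B_1\bt_\V\B_2^\rev\to\C$ with $\FPdim(\C)^2=\FPdim(\B_1)\FPdim(\B_2)$. By Proposition \ref{alg}(3), its restrictions to both factors are fully faithful. Comparing dimensions, we see that they are equivalences. Now apply Lemma \ref{graph}.
\end{proof}

\subsection{Anisotropic categories}
The anisotropic quadratic objects of $\V$ are exactly the orthogonal sums of pairwise non-isomorphic simple quadratic objects. Indeed, every simple subobject of an anisotropic object splits off orthogonally, and the sum of two isomorphic simple quadratic objects has an isotropic subobject. The converse is clear. Since $k$ is algebraically closed, the form on such a sum is unique up to isometry.

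\begin{proposition}\label{anis}
Let $W\in\V$ be an anisotropic quadratic object. Let $\cS$ be either $\V$ or an anisotropic fusion category over $\V$. Then $\B:=\cS\bt_\V\F(W)$ is anisotropic.
\end{proposition}

\begin{proof}
Let $A\ne\one$ be a simple commutative algebra in $\B$. By Proposition \ref{alg}(3), $A\cap\cS$ is a simple commutative algebra, so $A\cap\cS=\one$. Let $X$ be a simple subobject of $A/\one$, and let $Y\subset A$ be its preimage. All simple objects of $\B$ lie in $\cS$. Hence $X\in\cS$, while $Y\notin\cS$. In particular, $\Ext^1_\B(X,\one)\ne0$.

We claim that $X\in\V$. We may assume that $\cS$ is semisimple. By adjunction,
$$\Ext^1_\B(X,\one)=\Ext^1_{\cS\bt\F(W)}(X\bt\one,A_\V).$$
Here $A_\V$ is a direct sum of objects $X_1\bt X_2$ with $X_1,X_2\in\V$. By the K\"unneth formula, the right hand side vanishes unless $\Hom(X,X_1)\ne0$ for some $X_1\in\V$. This proves the claim.

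We thus have a nonzero map $\delta_Y:X\to N(\B)$, and $N(\B)=W$ by Lemma \ref{base}. The multiplication $m$ of $A$ satisfies $m\circ(c^2-\id)=0$ and is injective on $\one\ot\one$. Restricting to $Y\ot Y$, we get $t(Y,Y)=0$. By Lemma \ref{form}, the image of $\delta_Y$ is isotropic, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{mainwitt}}
(1) Let $\V=\Ver_p$, and let $\B$ be an anisotropic category over $\V$ with the Chevalley property. Let $\T\supset\V$ be a maximal symmetric subcategory. By Lemma \ref{retract}(2), there is a symmetric tensor functor $\T\to\V$. Its algebra is a simple commutative algebra in $\B$, so this functor is fully faithful, and $\T=\V$.

We now apply Theorem \ref{main} with $\varphi=\id$, and obtain $\B\cong\cS\bt_\V\F(W)$. Here $\cS$ is a fusion category, and it is anisotropic because $\B$ is. Also, $W=N_0$ is anisotropic by \ref{proofmain}, so $W=W_I$ for some $I$.

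Conversely, these products are anisotropic by Proposition \ref{anis} and have the Chevalley property by Lemma \ref{chev}. We recover $\cS$ as the subcategory of semisimple objects of $\B$, and $W_I$ as $N(\B)$.

By Lemma \ref{chev}, semisimplicity and the Chevalley property pass from any category $\B$ to $\B_A$, and hence to $\B_A^0$. So by Proposition \ref{unique}, the classes of categories with the Chevalley property correspond bijectively to the pairs $(\cS,I)$. The classes of fusion categories correspond to the pairs with $I=\emptyset$. By Corollary \ref{additive}, $[\F(W_I)]=\prod_{i\in I}[\F(L_i)]$ and $[\F(L_i)]^2=1$. This gives the group structure.

(2) If the simple objects of $\B$ lie in $\V$, then so do those of $\B_A^0$. So we may assume that $\B$ is anisotropic. Arguing as in (1), with Lemma \ref{retract}(1) in place of Lemma \ref{retract}(2), we get $\T=\V$. Thus $\B\cong\F(W)$ with $W$ anisotropic. By Propositions \ref{unique} and \ref{anis}, different $W$ give different classes. The group structure again follows from Corollary \ref{additive}.

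It remains to count the simple quadratic objects of $\Ver_{p^n}$. By the tensor product theorem of \cite{beo}, the simple objects are indexed by tuples $(i_1,\dots,i_n)$ with $0\le i_1\le p-2$ and $0\le i_j\le p-1$ for $j>1$. The object with this index is the tensor product of the images in $\Ver_{p^j}$ of the simple tilting modules of highest weights $i_j$. It is self-dual, and its form is symmetric if and only if $\sum_j i_j$ is even. This holds for exactly half of the $p^{n-1}(p-1)$ tuples. \qed

\subsection{The Witt class of the core}
Theorem \ref{mainwitt} assigns a set $I$ to any braided category with the Chevalley property, after a change of base to $\Ver_p$. This set can be read off from the core.

\begin{proposition}
In the setting of Theorem \ref{main}, the core $\K$ is Witt equivalent to $\widehat\B:=\B\bt_{\B'}\V$, where the base change is along $\varphi|_{\B'}$. If $\B$ has the Chevalley property and $\V=\Ver_p$, then the set $I$ attached to $\widehat\B$ consists of the odd $i$ such that $L_i$ has odd multiplicity in $W$.
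\end{proposition}

\begin{proof}
Let $A$ be the algebra of $\T\bt\V\to\V$. It contains the algebra of $\B'\bt\V\to\V$. So it is a simple commutative algebra in $\widehat\B$, where its dimension is $\FPdim(\T)/\FPdim(\B')$. Every $A$-module in $\T'\bt\V$ is local, hence $\K\subset\widehat\B_A^0$. By (\ref{shimizu}) and Lemma \ref{cond}(1),
$$|\K|=\frac{\FPdim(\B)\FPdim(\B')}{\FPdim(\T)^2}=|\widehat\B^0_A|.$$
Thus $\K=\widehat\B^0_A$.

Now let $\V=\Ver_p$. The multiplicity space of $L_i$ in $W$ carries a non-degenerate form, which is symmetric for odd $i$ and alternating for even $i$. So $W$ is the orthogonal sum of $W_I$, with $I$ as in the statement, and a hyperbolic object $X\oplus X^*$. We have $|\F(X\oplus X^*)|=\FPdim(\NB(X))^2$. Hence $\F(X\oplus X^*)$ is split, by Lemma \ref{props}(4) and Proposition \ref{lower}. It follows that $[\widehat\B]=[\cS]\,[\F(W_I)]$.
\end{proof}

\section{Quasi-Hopf algebras and examples}

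\subsection{Proof of Corollary \ref{hopf}}
(1) A maximal symmetric subcategory of $\Rep(H)$ is integral and has the Chevalley property. By \cite[Theorem 1.1]{eg2}, it admits a symmetric fiber functor to $\sVec$. Apply Theorem \ref{main}(1). A quadratic object of $\sVec$ has dimension $(a|2b)$, and its Nichols algebra is as stated.

(2) We work in $\W(\Vect)$. Let $\B=\Rep(H)^0_A$ be the anisotropic category in the class of $\Rep(H)$. It has the Chevalley property. It is also integral, since by (\ref{dimadj}) the dimensions of its objects are rational algebraic integers.

Let $\T\subset\B$ be a maximal symmetric subcategory. By anisotropy, its fiber functor to $\sVec$ is fully faithful, so $\T$ is $\Vect$ or $\sVec$. By Theorem \ref{main} with $\varphi=\id$, we have $\T'=\cS_0\bt_\T\F(W)$, where $\cS_0$ is a fusion category and $W$ is anisotropic. Thus $W=0$ or $W=k$.

The purely even comodules in $\F(W)$ form a subcategory $\M$, equivalent to $\Vect$ or $\F_1$, which has trivial M\"uger center. By Lemma \ref{factor}, $\B\cong\cS\bt\M$, where $\cS=\M'$. Since $\T$ and $\M$ generate $\F(W)$, the centralizer of $\T$ in $\cS$ is $\cS_0$.

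If $\T=\Vect$, then $\cS=\cS_0$. If $\T=\sVec$, then double braiding with the odd line defines a $\mathbb{Z}/2\mathbb{Z}$-grading of $\cS$ with trivial component $\cS_0$. In both cases $\one$ is projective in $\cS$, so $\cS$ is a fusion category. The two cases of the corollary exclude each other by Propositions \ref{unique} and \ref{anis}. \qed

\subsection{The categories $\F(L_i)$}
We finish by computing the dimensions of the generators in Theorem \ref{mainwitt}(1).

\begin{proposition}
For odd $i$ with $1\le i\le p-2$, we have
$$|\F(L_i)|=p\prod_{j=1}^{(i-1)/2}\frac{1}{4\sin^2(\pi j/p)}.$$
\end{proposition}

\begin{proof}
For $i=1$, we have $\NB(L_1)=k[x]/(x^p)$. For $i\ge3$, the symmetric powers $S^mL_i$ vanish for $m>p-i$ by \cite{eov}, so $\NB(L_i)$ is the symmetric algebra of $L_i$.

Let $\zeta=e^{2\pi\sqrt{-1}/p}$. For $m<p$, the Frobenius--Perron dimension of $S^mL_i$ is the quantum dimension of the corresponding tilting module. This is the coefficient of $z^m$ in $\prod_{|j|\le(i-1)/2}(1-\zeta^jz)^{-1}$. Hence
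$$\sum_m\FPdim(S^mL_i)\,z^m=(1-z^p)\prod_{|j|\le(i-1)/2}(1-\zeta^jz)^{-1},$$
since both sides are polynomials of degree less than $p$ which agree modulo $z^p$. Now let $z\to1$ and use (\ref{dimF}).
\end{proof}

\begin{example}
Let $p=5$. Then $\NB(L_3)=\one\oplus L_3\oplus\one$ and $|\F(L_3)|=(5+\sqrt5)/2$. Up to a fusion factor, there are exactly three non-semisimple anisotropic categories over $\Ver_5$ with the Chevalley property, namely $\F(L_1)$, $\F(L_3)$ and $\F(L_1\oplus L_3)$.
\end{example}

\end{document}
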